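\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\et}{{\text{\rm\'et}}}
\newcommand{\Zar}{{\operatorname{Zar}}}
\newcommand{\cont}{{\operatorname{cont}}}
\newcommand{\tors}{{\operatorname{tors}}}
\newcommand{\nr}{{\operatorname{nr}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\by}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\iso}{\by{\sim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Cycle classes and universal coefficients}
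\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth variety $X$ over any field and any prime $l$, Kahn established an exact sequence
\[0\to H^0(X,\sH^3_\cont(\Z_l(2)))\otimes\Q/\Z\to H^0(X,\sH^3_\et(\Q_l/\Z_l(2)))\to C_\tors\to 0,\]
with $C$ the cokernel of the $l$-adic cycle class in codimension $2$. We obtain it as the universal coefficient sequence of one truncated complex. The proof uses Hilbert's Theorem 90, purity in low degrees and the Gersten resolution. It applies equally when $l$ is the characteristic, and it needs neither the Merkurjev--Suslin theorem nor the theorems of Geisser--Levine.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Fix a field $k$ of characteristic $p\ge 0$, a smooth $k$-variety $X$ and a prime $l$. Cycles of codimension $2$ have classes in continuous \'etale cohomology:
\begin{equation}\label{eqcl}
\cl: CH^2(X)\otimes\Z_l\to H^4_\cont(X,\Z_l(2)).
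\end{equation}
For $l\ne p$ this is Jannsen's map \cite{jannsen}. For $l=p$ the target is continuous logarithmic Hodge--Witt cohomology, and the map is that of \cite[\S 3.1]{kahn}. The letter $\sH$ will denote cohomology sheafified for the Zariski topology. This note gives a short proof of the following theorem of Kahn \cite[Th.~1.1]{kahn}.

\begin{thm}\label{main}
Put $C=\Coker(\cl)$. For every prime $l$, including $l=p$, there is an exact sequence
\[0\to H^0(X,\sH^3_\cont(\Z_l(2)))\otimes\Q/\Z\by{f} H^0(X,\sH^3_\et(\Q_l/\Z_l(2)))\by{g} C_\tors\to 0,\]
in which $f$ is induced by change of coefficients.
\end{thm}

The version for Betti cohomology is due to Colliot-Th\'el\`ene and Voisin \cite[Th.~3.7]{ctv}, who deduce it from the Bloch--Kato conjecture in degree $3$. Kahn's proof studies the cone of a cycle map on \'etale motivic cohomology. It depends on the theorem of Merkurjev--Suslin (Bloch--Gabber--Kato if $l=p$) and on the comparison theorems of Geisser--Levine. So does the proof of a special case in \cite[Th.~2.2]{ctk}.

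The closest earlier work is that of Schreieder \cite[\S 3 and Th.~7.7]{sch}. For $l\neq p$ he identifies $C_\tors$ with the cokernel of $H^3_\nr(X,\Q_l(2))\to H^3_\nr(X,\Q_l/\Z_l(2))$, where unramified cohomology is defined by residues. He needs only Gysin sequences and Hilbert's Theorem 90, and his method works in every codimension. To reach Theorem \ref{main} from his result, one must still apply the Gersten conjecture with both $l$-adic and torsion coefficients, prove that $f$ is injective, and treat $l=p$. For supports of codimension $c=1,2$, his argument uses purity in degree $c+3$, which fails when $l=p$; this obstacle is pointed out in \cite[\S 1]{as}. I know of no proof of the whole theorem other than Kahn's.

The proof below obtains the entire sequence in one step, for all $l$. Let $A$ be a complex of Zariski sheaves computing $H^*_\cont(-,\Z_l(2))$, and let $B=\tau_{\ge 3}A$. Then Theorem \ref{main} is the universal coefficient sequence
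\begin{equation}\label{equct}
0\to H^3(X,B)\otimes\Q/\Z\to H^3(X,B\otimes^L\Q/\Z)\to H^4(X,B)_\tors\to 0.
\end{equation}
The left term is the desired one by definition of $B$, and the Gersten resolution gives $H^4(X,B)=C$ (\S\ref{first}). The middle term could differ from the desired one only through the higher cohomology of the torsion subsheaf of $\sH^3_\cont(\Z_l(2))$. To show that this subsheaf is zero, one uses the Merkurjev--Suslin theorem. But Hilbert's Theorem 90 already shows that it is \emph{constant}, which is enough (\S\ref{end}).

Thus no map has to be constructed by hand, and neither injectivity nor surjectivity needs an argument of its own. The Gersten resolution is used only with coefficients $\Z_l$. Purity is used only in degrees $\le c+2$, where it also holds for $l=p$.

Several ideas are borrowed. Applying Hilbert's Theorem 90 at the points of codimension $1$ is Schreieder's idea \cite[Lemma 3.1]{sch}, and the way it yields torsion-freeness goes back to Bloch \cite[Lecture 5]{bloch}. The hypercohomology of truncations such as $B$ was identified with refined unramified cohomology by Alexandrou and Schreieder \cite{as}, as conjectured by Kok and Zhou \cite{kz}. Proposition \ref{coker}, which we prove directly, is essentially a case of that result. For $l\ne p$, Kok and Zhou also derive a Bockstein sequence for refined unramified cohomology from the Bloch--Kato conjecture \cite[Th.~1.3]{kz}; it is a relative of \eqref{equct}. What is added here is the use of the constant sheaf in place of that conjecture, together with the restriction to low-degree purity.

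\section{Continuous cohomology}

This section fixes notation and recalls purity and the Gersten resolution. The facts with finite coefficients are quoted from sources that assume $k$ perfect; the routine passage to an arbitrary field is in \S\ref{imperfect}. We may assume that $X$ is connected, with generic point $\eta$.

\subsection{Coefficients}\label{coeff}
For $r\ge1$ put
\[\Lambda_r(n)=\begin{cases}\mu_{l^r}^{\otimes n}&\text{if } l\ne p,\\ \nu_r(n)[-n]&\text{if } l=p,\end{cases}\]
where $\nu_r(n)=W_r\Omega^n_{\log}$, and $\nu_r(n)=0$ for $n<0$. There are exact sequences of (shifted) \'etale sheaves
\begin{equation}\label{eqcoef}
0\to\Lambda_r(2)\to\Lambda_{r+s}(2)\to\Lambda_s(2)\to 0,
\end{equation}
where the second map is the projection and the first is induced by multiplication by $l^s$ on $\Lambda_{r+s}(2)$. For $l=p$, see \cite[Lemme 3, p.~779]{ctss}. By definition, $\Q_l/\Z_l(2)=\varinjlim\Lambda_s(2)$.

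For $Y$ closed in a smooth $k$-variety $U$, write $H^i_Y(U)$ for continuous cohomology with supports in $Y$ and coefficients $\Z_l(2)$. This is the cohomology of $R\varprojlim_r R\Gamma_Y(U_\et,\Lambda_r(2))$, so there are exact sequences
\begin{equation}\label{eqmilnor}
0\to{\varprojlim}^1 H^{i-1}_Y(U,\Lambda_r(2))\to H^i_Y(U)\to\varprojlim H^i_Y(U,\Lambda_r(2))\to 0.
\end{equation}
We abbreviate $\sH^q=\sH^q_\cont(\Z_l(2))$ and, for $x\in X$,
\[H^i_x=\varinjlim_{U\ni x}H^i_{\overline{\{x\}}\cap U}(U).\]

It is convenient to have an actual complex computing these groups. Let $A_r$ be the Godement resolution of $\Lambda_r(2)$ on $X_\et$, restricted to $X_\Zar$, and let $A=\varprojlim A_r$ termwise. The terms of $A_r$ and $A$ have the form $U\mapsto\prod_{x\in U}M_x$, so they are flasque. The Godement construction turns \eqref{eqcoef} into a sequence $0\to A_r\to A_{r+s}\to A_s\to 0$ which is exact on sections, with or without supports. In particular the transition maps are surjective, whence
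\[H^i_Y(U,A)=H^i_Y(U),\qquad \sH^q(A)=\sH^q.\]
In the limit over $r$ we get exact sequences
\begin{equation}\label{eqA}
0\to A\by{l^s}A\to A_s\to 0.
\end{equation}
So $A$ is a complex of sheaves of torsion-free $\Z_l$-modules, and $A\otimes\Q/\Z=\varinjlim A_s$. Therefore
\begin{equation}\label{eqQZ}
\sH^q(A\otimes\Q/\Z)=\sH^q_\et(\Q_l/\Z_l(2)).
\end{equation}

\subsection{Purity}

\begin{thm}\label{purity}
Let $U$ be smooth over $k$, and let $Y\subset U$ be a regular closed subscheme of pure codimension $c$. For $i\le c+2$ there are Gysin isomorphisms
\[H^{i-2c}(Y,\Lambda_r(2-c))\iso H^i_Y(U,\Lambda_r(2)),\]
compatible with the projections in $r$ and with restriction to open subsets.
\end{thm}

For $l\ne p$ this holds for all $i$ \cite[VI, \S\S 5--6]{milne}. For $l=p$ it follows from the theorem of Gros \cite[II, (3.5.3) and Th.~3.5.8]{gros}: if $\iota$ is the inclusion of $Y$, then $R^j\iota^!\nu_r(n)$ is $0$ for $j<c$ and is $\nu_r(n-c)$ for $j=c$.

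\subsection{The Gersten resolution}

\begin{thm}[Bloch--Ogus, Gabber]\label{gersten}
The sheaf $\sH^q$ has a flasque resolution whose sections over an open subset $U\subset X$ form the complex
\[\bigoplus_{x\in U^{(0)}}H^q_x\to\bigoplus_{x\in U^{(1)}}H^{q+1}_x\to\bigoplus_{x\in U^{(2)}}H^{q+2}_x\to\cdots.\]
The restriction maps are the projections.
\end{thm}

Colliot-Th\'el\`ene, Hoobler and Kahn \cite[Cor.~5.1.11, \S\S 5.3--5.4, Th.~6.2.5]{chk} prove this for every cohomology theory with supports on smooth $k$-varieties which has
\begin{enumerate}
\item \'etale excision;
\item homotopy invariance, or the projective bundle formula for $\PP^1$;
\item transfers for finite extensions of $k$, if $k$ is finite.
\end{enumerate}
As noted in \cite[\S 3.3]{kahn}, continuous cohomology is such a theory. Indeed, with coefficients $\Lambda_r(2)$, (1) is \cite[III.1.27]{milne}, and (2) is \cite[VI.4.20]{milne} for $l\ne p$ and \cite[I, Th.~2.1.11]{gros} for $l=p$. These isomorphisms come from morphisms of inverse systems in $r$; for $l=p$, the class $c_1(\sO(1))$ is defined by $\dlog:\G_m\to(\nu_r(1))_r$. Hence they remain isomorphisms after $R\varprojlim$. The transfers in (3) are the traces for finite \'etale maps, which are natural in the sheaf.

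\section{The truncated complex}

\subsection{Cohomology with supports}

\begin{lemma}\label{local}
a) If $x\in X$ has codimension $\ge3$, then $H^i_x=0$ for $i\le5$.\\
b) The image of \eqref{eqcl} is the union of the images of the maps $H^4_Y(X)\to H^4(X,A)$, for $Y\subset X$ closed of codimension $\ge2$.\\
c) If $x\in X$ has codimension $1$, then $H^4_x$ is torsion-free.
\end{lemma}

\begin{proof}
a) We show that $H^i_W(U)=0$ for $i\le 5$ whenever $W$ is closed of codimension $\ge3$ in an open subset $U$. For regular $W$ this follows from Theorem \ref{purity} and \eqref{eqmilnor}. In general, let $W'$ be the singular locus of $W$, and use induction on $\dim W$ and the exact sequence
\[H^i_{W'}(U)\to H^i_W(U)\to H^i_{W-W'}(U-W').\]

b) By the vanishing just proved, $H^4_Y(X)$ does not change if we remove from $X$ a closed subset of codimension $\ge3$. After such a removal, $Y$ is regular of pure codimension $2$ (or empty). So Theorem \ref{purity} and \eqref{eqmilnor} give
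\[H^4_Y(X)=\bigoplus_j H^4_{Y_j}(X),\qquad H^4_{Y_j}(X)\simeq\Z_l,\]
where the $Y_j$ are the components of $Y$ of codimension $2$. Finally, $\cl(Y_j)$ is the image of a generator of $H^4_{Y_j}(X)$. For $l\ne p$ this is its definition \cite[\S 3]{jannsen}; for $l=p$ we read it off from the definition in \S\ref{padic}.

c) By \eqref{eqA} and Theorem \ref{purity} there is an exact sequence
\[H^3_x\to H^1(k(x),\Lambda_1(1))\to H^4_x\by{l}H^4_x,\]
so we must show that the first map is onto. Its target is $k(x)^*/l$ by Hilbert's Theorem 90; for $l=p$, recall that $\dlog$ identifies $\G_m/p$ with $\nu_1(1)$. Given $u\in k(x)^*$, choose $U\ni x$ such that $Y=\overline{\{x\}}\cap U$ is regular and $u$ is a unit on $Y$. The Kummer classes of $u$ (its $\dlog$ classes if $l=p$) form an element of
\[\varprojlim H^1(Y,\Lambda_r(1))=\varprojlim H^3_Y(U,\Lambda_r(2)).\]
By \eqref{eqmilnor} it lifts to $H^3_Y(U)$, and this gives a preimage of $u$ in $H^3_x$.
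\end{proof}

\subsection{Proof of Theorem \ref{main}: the cokernel}\label{first}
Put $P=\tau_{\le2}A$ and
\[B=A/P=\bigl(A^2/\Ker d\to A^3\to A^4\to\cdots\bigr).\]
Then $\sH^q(B)=0$ for $q\le2$ and $\sH^q(B)=\sH^q$ for $q\ge3$. In particular,
\begin{equation}\label{eqleft}
H^3(X,B)=H^0(X,\sH^3).
\end{equation}

\begin{prop}\label{coker}
The map $\pi:H^4(X,A)\to H^4(X,B)$ induces an isomorphism $C\iso H^4(X,B)$.
\end{prop}

\begin{proof}
Let $U\subset X$ be open. By Theorem \ref{gersten} and Lemma \ref{local} a), we have $H^a(U,\sH^q)=0$ when $a\ge3$ and $a+q\le5$. The hypercohomology spectral sequence of $P$ therefore gives
\[H^5(U,P)=0,\qquad H^4(U,P)\hookrightarrow H^2(U,\sH^2).\]
So $\pi$ is onto. Its kernel is the image of $H^4(X,P)$. By Lemma \ref{local} b), we must show that this kernel consists of the classes supported in codimension $\ge2$.

Let $\xi\in H^4(X,P)$. Its image in $H^2(X,\sH^2)$ is represented by an element of $\bigoplus_{x\in X^{(2)}}H^4_x$, which involves finitely many points $x$. If $Y$ is the union of their closures, the injection above shows that $\xi$ vanishes on $U=X-Y$. So its image in $H^4(X,A)$ comes from $H^4_Y(X)$.

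Conversely, let $Y$ be closed of codimension $\ge2$. The first two terms of the Gersten resolution have no nonzero section supported in $Y$, so $H^a_Y(X,\sH^q)=0$ for $a\le1$. Hence $H^4_Y(X,B)=0$, and $\pi$ kills the image of $H^4_Y(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}: conclusion}\label{end}

\begin{lemma}\label{constant}
The torsion subsheaf $\sT$ of $\sH^3$ is constant. In particular, $H^a(X,\sT)=0$ for $a>0$.
\end{lemma}

\begin{proof}
For $U\neq\emptyset$, Theorem \ref{gersten} gives
\[H^0(U,\sH^3)=\Ker\Bigl(H^3_\eta\to\bigoplus_{x\in U^{(1)}}H^4_x\Bigr).\]
The direct sum is torsion-free by Lemma \ref{local} c). Thus $\sT(U)=(H^3_\eta)_\tors$ does not depend on $U$, and $\sT$ is flasque.
\end{proof}

The terms of $B$ are torsion-free, since $A^2/\Ker d$ embeds in $A^3$. So
\begin{equation}\label{eqB}
0\to B\to B\otimes\Q\to B\otimes\Q/\Z\to0
\end{equation}
is exact. As $X$ is noetherian, $H^*(X,B\otimes\Q)=H^*(X,B)\otimes\Q$, and the long exact sequence of \eqref{eqB} yields \eqref{equct}. Its outer terms are given by \eqref{eqleft} and Proposition \ref{coker}.

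It remains to compute the middle term. By \eqref{eqB}, the cohomology sheaves of $B\otimes\Q/\Z$ are $0$ in degrees $<2$ and $\sT$ in degree $2$. The map of complexes $A\otimes\Q/\Z\to B\otimes\Q/\Z$ is onto in degree $2$ and bijective in degrees $\ge3$. By \eqref{eqQZ}, the cohomology sheaf in degree $3$ is therefore $\sH^3_\et(\Q_l/\Z_l(2))$. We get an exact sequence
\[H^1(X,\sT)\to H^3(X,B\otimes\Q/\Z)\to H^0(X,\sH^3_\et(\Q_l/\Z_l(2)))\to H^2(X,\sT),\]
whose ends vanish by Lemma \ref{constant}. Thus \eqref{equct} is the sequence of Theorem \ref{main}. Its first map is the change of coefficients, by naturality of the edge maps.\qed

\subsection{A complement: finite coefficients}
One may replace \eqref{eqB} by $0\to B\by{l^s}B\to B/l^s\to0$. The sheaf $\sH^2(B/l^s)$ is the $l^s$-torsion of $\sT$, which is again constant. The same argument then gives, for every $s\ge1$, an exact sequence
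\[0\to H^0(X,\sH^3)/l^s\to H^0(X,\sH^3_\et(\Lambda_s(2)))\to C[l^s]\to0,\]
where $C[l^s]$ is the subgroup of $C$ killed by $l^s$.

\appendix

\section{Two verifications in characteristic $p$}

\subsection{Imperfect fields}\label{imperfect}
We used \eqref{eqcoef}, Theorem \ref{purity} and the formula for $\PP^1$ over an arbitrary field $k$ of characteristic $p$. They reduce to the case of smooth $\F_p$-schemes by Quillen's limit argument \cite[\S 7, proof of Th.~5.11]{quillen}, used in the same way in \cite[App.~A]{kahn}. (See \cite{shiho} for a systematic treatment of $\nu_r(n)$ on regular schemes.)

A pair $(U,Y)$ as in Theorem \ref{purity} is the limit of its models over the sufficiently large finitely generated subfields of $k$. These models are regular, by faithfully flat descent. Spreading out, each of them is in turn a limit of regular, hence smooth, pairs of finite type over $\F_p$. In both limits the transition maps are affine and flat, and the closed subschemes are pulled back from one another.

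For fixed $r$, the sheaves $\nu_r(n)$ and \'etale cohomology with supports commute with such limits. The Chern class of $\sO(1)$ and the Gysin maps commute with the transition maps. For the Gysin map of Gros, this is visible on its local expression: up to a universal sign, it sends $\omega$ to the local cohomology class of $\tilde\omega\wedge\dlog t_1\wedge\dots\wedge\dlog t_c$, where $\tilde\omega$ lifts $\omega$ and the $t_j$ are equations of $Y$. The three statements follow. This limit argument is applied only to finite coefficients, before taking $R\varprojlim$.

\subsection{The $p$-adic cycle class}\label{padic}
Let $l=p$, and let $Y\subset X$ be integral of codimension $2$. We check that $\cl(Y)$ is the image of a generator of $H^4_Y(X)\simeq\Z_p$. Bloch's cycle complex $\Z(2)$ appears here only because it is used to define \eqref{eqcl}.

In \cite[\S\S 3.1 and A.3]{kahn}, the map $\cl$ is induced on $CH^2(X)=H^4(X,\Z(2))$ by a morphism $\Z(2)\to A$ in the derived category. Its composite with $A\to A_1$ sends a symbol of units $\{u,v\}$ to $\dlog u\wedge\dlog v$. The class of $Y$ comes from the generator of $H^4_Y(X,\Z(2))=CH^0(Y)=\Z$. So it suffices to see that
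\[H^4_Y(X,\Z(2))\to H^4_Y(X,A_1)=H^2_Y(X_\et,\nu_1(2))\]
is nonzero. For this we may shrink $X$ around the generic point $y$ of $Y$, so that $X$ is affine and $Y$ is defined by a regular sequence $t_1,t_2$.

Consider the composite of the Mayer--Vietoris and localization boundaries
\[\delta:H^2(X[1/t_1t_2],-)\to H^3(X-Y,-)\to H^4_Y(X,-).\]
It is natural in the coefficients, so $\delta\{t_1,t_2\}$ maps to $\delta(\dlog t_1\wedge\dlog t_2)$. The image of the latter in $H^2_Y(X,\Omega^2_{X/\F_p})$ is the \v Cech class of $\pm\, dt_1\wedge dt_2/t_1t_2$. As $\Omega^2_{X/\F_p}$ is locally free, this class can vanish only if $dt_1\wedge dt_2$ vanishes at $y$. It does not: $k(y)$ is separable over $\F_p$, so $\mathfrak m_y/\mathfrak m_y^2$ injects into $\Omega^1_{X/\F_p}\otimes k(y)$.\qed

\end{document}
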